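\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\DeclareMathOperator{\re}{Re}

\title[Nowhere dense self-similar sets of positive measure]
{Nowhere dense self-similar sets of positive measure: the least number of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A self-similar set in $\RR^d$ can have positive Lebesgue measure and empty interior.
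This paper asks how few maps can generate such a set. The first planar examples used
ten and six similarities. Pollicott asked whether fewer would do, and Jiang and Xi
recently found examples with four. We give two constructions. The first shows that
for almost every small $b>0$ the Sierpi\'nski gasket with contraction ratios
$1-b$, $1-b$, $b$ has positive area and no interior point. It extends to every
dimension $d\ge 2$, where it shows that the least number of homotheties is exactly
$d+1$, and that three similarities suffice. The second construction interleaves
expansions in the golden ratio base. It shows that in all sufficiently large
dimensions the least number of similarities is exactly two, and that the two maps
may have the same linear part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite family of contracting similarities $f_1,\ldots,f_m$ of $\RR^d$ determines a
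unique nonempty compact set $K$ with
\[
K=f_1(K)\cup\cdots\cup f_m(K),
\]
called its \emph{attractor}, or the \emph{self-similar set} that it generates.
A similarity is a \emph{homothety} if its linear part is a scalar. Let $r_i$ be the
contraction ratio of $f_i$. If $\sum r_i^d<1$, then $K$ has Lebesgue measure zero.
If $\sum r_i^d=1$ and $K$ has positive measure, then $K$ has an interior point, by a
theorem of Schief \cite{Sch94}.

Peres and Solomyak \cite[Question 2.4]{PS00} asked whether a self-similar set of
positive measure can have empty interior. The following examples are known.
\begin{enumerate}
\item[(i)] Cs\"ornyei, Jordan, Pollicott, Preiss and Solomyak \cite{CJPPS06} gave two
families in the plane, with ten and with six similarities. Almost every member of each
family has positive area and empty interior.
\item[(ii)] Baker and Sidorov \cite{BS19} gave an explicit planar example with
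countably many similarities.
\item[(iii)] Jiang and Xi \cite{JX26} gave explicit planar examples with four
homotheties. They also gave examples on the line, with a very large number of maps.
\end{enumerate}

\subsection{The least number of maps}

Pollicott \cite[Question 24.1]{Has07} asked whether the number of similarities in (i)
can be lowered. The examples in (iii) show that it can, and leave the problem of
finding the minimum.

\begin{defn}
Let $s(d)$ be the least number of contracting similarities of $\RR^d$ whose attractor
has positive Lebesgue measure and empty interior. Let $h(d)$ be the least such number
when all the maps are required to be homotheties.
\end{defn}

In this notation the planar result of \cite{JX26} reads $s(2)\le h(2)\le 4$.
We prove that
\[
h(d)=d+1 \quad\text{and}\quad s(d)\le 3 \qquad\text{for all } d\ge 2,
\]
and that $s(d)=2$ for all sufficiently large $d$. This solves the problem for
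homotheties in every dimension $d \ge 2$, and for similarities in all but finitely
many dimensions. We do not decide whether $s(2)$ equals $2$ or $3$.

\subsection{Methods and their sources}

Both constructions follow the plan of \cite{CJPPS06}. The attractor is cut into
parallel sections. A dense family of sections is null, while a typical section has
positive measure.

Up to a change of coordinates, our planar system is that of Jiang and Xi with one map
deleted, and we use their argument for empty interior. Their proof of positive area
corrects the parity of one coefficient of a polynomial at each step, so it needs a
choice of two maps at every step. After the deletion some steps offer no choice. We
use instead the counting method of Erd\H{o}s \cite{Erd40} and Kahane \cite{Kah71},
which was adapted to random self-similar measures by Saglietti, Shmerkin and Solomyak
\cite{SSS18}. We need an arbitrarily large exponent of Fourier decay, and we get it by
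treating a long run of equal symbols as a single step of the count
(Lemma \ref{lem-quiet}).

With two maps, no map can be duplicated as it is in the first construction. The
sections are instead made large by the identity $1=\tau+\tau^2$, where $\tau$ is the
reciprocal of the golden ratio. The ratio $\tau$ is too small for our purpose. We
replace it by $\tau^{1/k}$ by distributing the digits of one sequence among $k$
expansions. In the terminology of \cite[Section 3.4]{ABL17}, the sequence is the
\emph{interleaving} of these expansions. The use of this splitting to multiply an
exponent of Fourier decay goes back to Erd\H{o}s \cite{Erd40}.

\subsection{Roadmap}

Section \ref{sec-results} defines the families and gives the theorems.
Section \ref{sec-sections} contains a criterion used for all of them.
Section \ref{sec-first} treats the families $\sS_d(b)$ and $\sT_d(b)$ and proves
Theorem \ref{thm-first}. Section \ref{sec-second} treats the family $\sA_k(z)$ and
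proves Theorem \ref{thm-second}. Section \ref{sec-last} proves Theorem \ref{thm-min}
and lists the cases left open.

\section{Results}\label{sec-results}

\subsection{The families $\sS_d(b)$ and $\sT_d(b)$}

Let $d\ge 2$ and $q=d-1$, and write points of $\RR^d$ as $(x,y)\in\RR^q\times\RR$.
Let $e_0,\ldots,e_{q-1}$ be the standard basis of $\RR^q$. Let $R_q$ be the orthogonal
map with $R_qe_j=e_{j+1}$, the indices being read modulo $q$. For $0<b<1$ put $a=1-b$.
The set $\sS_d(b)$ is the attractor of the $d+1$ homotheties
\begin{equation}\label{eq-S}
\begin{aligned}
(x,y)&\mapsto(ax+v,\;ay), \qquad v\in\{0,e_0,\ldots,e_{q-1}\},\\
(x,y)&\mapsto(bx,\;a+by).
\end{aligned}
\end{equation}
The set $\sT_d(b)$ is the attractor of the three similarities
\begin{equation}\label{eq-T}
\begin{aligned}
(x,y)&\mapsto(aR_qx+we_0,\;ay), \qquad w\in\{0,1\},\\
(x,y)&\mapsto(bx,\;a+by).
\end{aligned}
\end{equation}

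\begin{thm}\label{thm-first} {\rm (Families $\sS_d(b)$ and $\sT_d(b)$)}
Let $d\ge 2$, and let $K$ be either $\sS_d(b)$ or $\sT_d(b)$.

(1) For every $b\in(0,1)$ the set $K$ has empty interior.

(2) There is $b_0=b_0(d)>0$ such that for almost every $b\in(0,b_0)$ the set $K$ has
positive Lebesgue measure. For these $b$ the section $\{x:(x,y)\in K\}$ has an
interior point for almost every $y\in[0,1]$.
\end{thm}

For $d=2$ the two systems coincide. They consist of three homotheties with ratios
$1-b$, $1-b$, $b$, centered at the vertices of a triangle. All triangles are affinely
equivalent, so the theorem applies to every gasket with these ratios.

\subsection{The family $\sA_k(z)$}

Let $\phi=\frac{1+\sqrt5}{2}$ and $\tau=1/\phi$. Given $k\ge1$, put
$\lambda=\tau^{1/k}$ and let $z$ be a complex number with $|z|=\lambda$. On
$\CC\times\RR^k\cong\RR^{k+2}$ consider the similarity and the vector
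\[
M(x,y)=(zx,\;\lambda R_ky),\qquad v=(1,e_0).
\]
The attractor of the two maps $p\mapsto Mp$ and $p\mapsto Mp+v$ is
\begin{equation}\label{eq-A}
\sA_k(z)=\Big\{\sum_{n=0}^\infty w_nM^nv \;:\; w_n\in\{0,1\}\Big\}.
\end{equation}

\begin{thm}\label{thm-second} {\rm (Family $\sA_k(z)$)}

(1) For every $k\ge1$ and every $z$ with $|z|=\tau^{1/k}$, the set $\sA_k(z)$ has
empty interior.

(2) There are a complex number $\zeta$ with $|\zeta|=\tau^4$ and an integer $k_0$ such
that $\sA_k(z)$ has positive Lebesgue measure whenever $k\ge k_0$ and $z^{4k}=\zeta$.
\end{thm}

\subsection{The numbers $h(d)$ and $s(d)$}

Together with elementary lower bounds, these two theorems give the following.

\begin{thm}\label{thm-min} {\rm (Least number of maps)}

(1) For every $d\ge2$ one has $h(d)=d+1$.

(2) For every $d\ge2$ one has $2\le s(d)\le3$.

(3) For all sufficiently large $d$ one has $s(d)=2$.
\end{thm}

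\subsection{Notation}

We write $\|x\|$ for the distance from a real number $x$ to the nearest integer, and
$\NN=\{0,1,2,\ldots\}$. The Fourier transform of a measure $\nu$ on $\RR^q$ is
$\widehat\nu(\xi)=\int e^{2\pi i\,\xi\cdot x}\,d\nu(x)$. On $\CC$ we use the pairing
$\re(\xi x)$ in place of $\xi\cdot x$. For $K\subset\RR^q\times\RR^k$ and $y\in\RR^k$,
the \emph{section} of $K$ over $y$ is $K_y=\{x:(x,y)\in K\}$.

\section{Sections of compact sets}\label{sec-sections}

\begin{prop}\label{prop-sections}
Let $K\subset\RR^q\times\RR^k$ be compact, with $q,k\ge 1$.

(1) If $K_y$ is Lebesgue null for a dense set of $y\in\RR^k$, then $K$ has empty
interior.

(2) If $K_y$ carries a probability measure $\nu$ with $\widehat\nu\in L^1$, then $K_y$
has an interior point. If $K_y$ has an interior point for almost every $y$ in some
cube, then $K$ has positive measure.
\end{prop}

\begin{proof}
(1) If $K$ contained a product $U\times V$ of nonempty open sets, then $K_y$ would
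contain $U$ for all $y\in V$.

(2) By Fourier inversion $\nu$ has a continuous density. This density is positive on
an open ball, which must lie in the closed set $K_y$. The last assertion follows from
Fubini's theorem.
\end{proof}

\section{The families $\sS_d(b)$ and $\sT_d(b)$}\label{sec-first}

\subsection{The families $\sS_d(b)$ and $\sT_d(b)$: Structure of the sections}

The maps \eqref{eq-S} and \eqref{eq-T} act on the last coordinate by
\[
g_0(y)=ay \qquad\text{and}\qquad g_1(y)=a+by.
\]
These take $[0,1]$ onto $[0,a]$ and $[a,1]$. A sequence $\omega\in\{0,1\}^\NN$ is a
\emph{coding} of the point
$y(\omega)=\lim_n g_{\omega_0}\circ\cdots\circ g_{\omega_n}(0)$.

Suppose that both symbols occur infinitely often in $\omega$. Then every tail of
$\omega$ codes a point of $(0,1)$, so $\omega$ is the only coding of $y=y(\omega)$.
Number the zeros of $\omega$ by $n=0,1,2,\ldots$. Let $\kappa_n$ be the number of ones
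that precede zero number $n$, and put
\[
P_n=a^nb^{\kappa_n}.
\]
Composing the maps, we find
\begin{equation}\label{eq-sections}
\begin{aligned}
\sS_d(b)_y&=\Big\{\sum_{n\ge0}P_nv_n \;:\; v_n\in\{0,e_0,\ldots,e_{q-1}\}\Big\},\\
\sT_d(b)_y&=\Big\{\sum_{n\ge0}w_nP_n\,e_{n\bmod q} \;:\; w_n\in\{0,1\}\Big\}.
\end{aligned}
\end{equation}
In particular $\sT_d(b)_y\subset\sS_d(b)_y$ for these $y$. So it is enough to find
null sections of $\sS_d(b)$ and large sections of $\sT_d(b)$.

\begin{proof}[Proof of Theorem \ref{thm-first}(1)]
We argue as in \cite[Section 3]{JX26}. Let $\omega$ be a finite word followed by
$010101\cdots$. The points $y(\omega)$ of this kind are dense in $[0,1]$. For large
$n$ we have $P_{n+1}=abP_n$. By \eqref{eq-sections} the section is covered by $d^n$
balls of radius $O((ab)^n)$. It is null, because
$d(ab)^{d-1}\le d\cdot 4^{1-d}<1$. The sections over $y\notin[0,1]$ are empty.
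Now apply Proposition \ref{prop-sections}(1).
\end{proof}

If $y$ is uniformly distributed in $[0,1]$, then the symbols of its coding are
independent, and each equals $1$ with probability $b$. Let $\PP_b$ denote this law on
$\{0,1\}^\NN$. The main estimate is the following.

\begin{prop}\label{prop-main}
Let $q\ge1$ and $A>0$. There is $b_0>0$ such that for almost every $b\in(0,b_0)$ the
following holds for $\PP_b$-almost every $\omega$. For every integer $r$ and all
sufficiently large real $\xi$,
\begin{equation}\label{eq-main}
\#\big\{n\ge0 \;:\; n\equiv r \pmod q,\ \ \|\xi P_n\|\ge\tfrac18\big\}
\ \ge\ A\log\xi .
\end{equation}
\end{prop}

\subsection{The families $\sS_d(b)$ and $\sT_d(b)$: Counting by runs}

This subsection proves Proposition \ref{prop-main}. There are only $q$ residue classes,
so we may fix $r$. Fix also an integer $m\ge100$, and restrict $b$ to the interval
$I_m=[1/m,2/m]$. Write
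\[
a=e^{-t/m},\qquad\text{so that}\qquad 1\le t\le3 .
\]
Throughout this subsection, $C$ denotes constants that depend only on $q$. In
particular they are independent of $m$.

Cut $\omega$ into runs,
\[
\omega=0^{L_1}1\,0^{L_2}1\,0^{L_3}1\cdots,\qquad L_j\ge0,
\]
and put $S_j=L_1+\cdots+L_{j-1}$ and $Q_j=a^{S_j}b^{j-1}$. Then
\begin{equation}\label{eq-run}
P_{S_j+i}=Q_j\,e^{-ti/m}\qquad(0\le i<L_j).
\end{equation}
The numbers $\xi P_n$ belonging to the $j$-th run are therefore determined by $t$ and
by $x=\xi Q_j$. We record this pair as a point of the convex cone
\[
\Gamma=\{(x,tx) \;:\; x>0,\ 1\le t\le3\}\subset\RR^2 .
\]
Put $\eta=10^{-3}$.

\begin{defn}
Let $\delta>0$ and $s\in\ZZ$. A point $(x,tx)\in\Gamma$ is \emph{$s$-quiet} if
\[
\#\big\{0\le i<\eta m \;:\; i\equiv s \pmod q,\ \ \|xe^{-ti/m}\|\ge\tfrac18\big\}
<\delta m .
\]
\end{defn}

The next lemma fixes $\delta$. It shows that the quiet points fall into clusters of
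bounded size whose mutual distances are at least of order $m$.

\begin{lem}\label{lem-quiet}
There are positive constants $\delta$, $c$ and $D_0$, depending only on $q$, with the
following property. If $p,p'\in\Gamma$ are both $s$-quiet and $|p-p'|\le cm$, then
$|p-p'|\le D_0$.
\end{lem}

\begin{proof}
Let $p=(x,tx)$ and $p'=(x',t'x')$, and suppose that $D=|p-p'|>0$. The function
\[
F(u)=xe^{-tu}-x'e^{-t'u}
\]
satisfies $(F(0),-F'(0))=p-p'$. Hence $f=F/D$ is a solution of
\[
f''+(t+t')f'+tt'f=0,\qquad f(0)^2+f'(0)^2=1 .
\]
As $t,t'$ range over $[1,3]$, all such solutions form a compact subset of
$C^2[0,\eta]$. None of them is constant, since $tt'\ne0$. So $\max|f'|$ is bounded
below on this set, while $\max|f'|$ and $\max|f''|$ are bounded above. It follows that
there are absolute constants $c_1,C_1,\ell>0$ and a closed interval
$J\subset[0,\eta)$ of length $\ell$ such that
\[
c_1D\le|F'(u)|\le C_1D\qquad(u\in J).
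\]
Set
\[
D_0=\frac{4}{c_1\ell},\qquad c=\frac1{4C_1q},\qquad \delta=\frac{c_1\ell}{16C_1q},
\]
and suppose that $D_0<D\le cm$.

The function $F$ is monotone on $J$, and $F(J)$ has length at least $c_1\ell D\ge4$.
So $F(J)$ contains at least $c_1\ell D/2$ intervals of the form
$[l+\frac14,l+\frac34]$ with $l\in\ZZ$. The preimage in $J$ of each of them is an
interval of length at least $1/(2C_1D)$. It contains at least
\[
\frac{m}{2C_1Dq}-1\ \ge\ \frac{m}{4C_1Dq}
\]
points $i/m$ with $i\equiv s\pmod q$. Altogether there are at least $2\delta m$
integers $i\equiv s\pmod q$ in $[0,\eta m)$ with $\|F(i/m)\|\ge\frac14$. For each of
them, one of $\|xe^{-ti/m}\|$ and $\|x'e^{-t'i/m}\|$ is at least $\frac18$. Thus $p$
and $p'$ are not both $s$-quiet.
\end{proof}

Call the $j$-th run \emph{standard} if $\eta m\le L_j\le10m$. Call a vector
$L=(L_1,\ldots,L_N)$ \emph{regular} if $L_1+\cdots+L_N\le2mN$ and at most $N/20$ of
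its runs are nonstandard. Given $L$, $b\in I_m$ and $\xi>0$, put
\[
p_j=(\xi Q_j,\;t\xi Q_j)\in\Gamma\qquad(1\le j\le N+1).
\]
We say that the $j$-th run is \emph{active} if it is standard and $p_j$ is not
$(r-S_j)$-quiet. By \eqref{eq-run}, each active run contributes at least $\delta m$
indices to the left side of \eqref{eq-main}.

\begin{lem}\label{lem-count}
Let $L=(L_1,\ldots,L_N)$ be regular. There is a finite union of intervals
$B(L)\subset I_m$, of measure at most $(Cm^{-4/5})^N$, with the following property. If
$b\in I_m\setminus B(L)$ and $1\le\xi Q_{N+1}\le e^N$, then at least $N/20$ of the
first $N$ runs are active.
\end{lem}

\begin{proof}
Call a pair $(b,\xi)$ \emph{bad} if $b\in I_m$, $1\le\xi Q_{N+1}\le e^N$, and fewer
than $N/20$ of the first $N$ runs are active. For such a pair let $E$ be the set of
$j\le N$ whose run is nonstandard or active. Then $\#E\le N/10$. Partition $\RR^2$
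into half-open unit squares. The \emph{code} of the pair consists of $E$ and the
squares containing $p_{N+1},p_N,\ldots,p_1$. We count the codes in this order.

We have $p_j=\Phi_j(p_{j+1})$, where $\Phi_j:\Gamma\to\Gamma$ is given by
\[
\Phi_j(x,tx)=\rho_j(t)\,(x,tx),\qquad \rho_j(t)=\frac{e^{tL_j/m}}{1-e^{-t/m}} .
\]
The map $\Phi_j$ depends only on $L_j$ and $m$, and not on the pair $(b,\xi)$. For
$1\le t\le3$ we have
\[
\rho_j(t)\le2me^{3L_j/m},\qquad |\rho_j'(t)|\le(1+L_j/m)\,\rho_j(t).
\]
The derivative of $\Phi_j$ at $(x,tx)$ has norm at most
$\rho_j(t)+(1+t^2)|\rho_j'(t)|$. Since $\Gamma$ is convex, $\Phi_j$ is Lipschitz with
constant $Cme^{4L_j/m}$. So the square of $p_{j+1}$ confines $p_j$ to a set of
diameter at most $Cme^{4L_j/m}$. There are two cases.
\begin{enumerate}
\item[(i)] If $j\in E$, this leaves at most $Cm^2e^{8L_j/m}$ squares for $p_j$.
\item[(ii)] If $j\notin E$, then $L_j\le10m$ and $p_j$ is $(r-S_j)$-quiet. The set in
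question has diameter at most $Cm$, so it can be cut into $C$ pieces of diameter at
most $cm$. By Lemma \ref{lem-quiet}, the quiet points in one piece form a set of
diameter at most $D_0$. This leaves at most $C$ squares for $p_j$.
\end{enumerate}
There are at most $2^N$ choices of $E$, and at most $Ce^{2N}$ squares for $p_{N+1}$.
Since $\sum L_j\le2mN$, the number of codes is at most $C^Nm^{N/5}$.

The first coordinate of $p_1$ is $\xi$, and $\xi\ge Q_{N+1}^{-1}\ge(m/2)^N$. If two
bad pairs $(b,\xi)$ and $(b',\xi')$ have the same code, then
\[
\xi\,|t-t'|\le|t\xi-t'\xi'|+t'|\xi-\xi'|\le4 .
\]
Hence $|b-b'|\le|t-t'|\le4(2/m)^N$. Thus each code confines $b$ to a subinterval of
$I_m$ of length at most $4(2/m)^N$. Let $B(L)$ be the union of these intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Under $\PP_b$ the run lengths are independent and identically distributed. The law
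depends on $b$, but for $b\in I_m$ a given vector $L=(L_1,\ldots,L_N)$ has probability
\[
\PP_b(L)=b^N(1-b)^{L_1+\cdots+L_N}\le2^N\,\PP_{1/m}(L).
\]
Let $\Omega_N(b)$ be the event that $L=(L_1,\ldots,L_N)$ is regular and $b\in B(L)$.
By Lemma \ref{lem-count},
\[
\int_{I_m}\PP_b(\Omega_N(b))\,db
\le\sum_{L\text{ regular}}2^N\,\PP_{1/m}(L)\,(Cm^{-4/5})^N\le(2Cm^{-4/5})^N .
\]
Take $m$ so large that $2Cm^{-4/5}<1$. Then $\sum_N\PP_b(\Omega_N(b))<\infty$ for
almost every $b\in I_m$. Fix such a $b$. By the Borel--Cantelli lemma, almost surely
only finitely many of the events $\Omega_N(b)$ occur.

The mean of $L_j$ is $a/b<m$. The probability that a run is nonstandard is at most
$b(\eta m+1)+e^{-10}<1/20$. By the strong law of large numbers, almost surely
$(L_1,\ldots,L_N)$ is regular for all large $N$, and $L_N/N\to0$. The second fact
gives $Q_{N+1}/Q_{N+2}\le e^N$ for all large $N$.

Let $\omega$ have all these properties, and let $\xi$ be large. Choose $N$ with
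$Q_{N+1}^{-1}\le\xi<Q_{N+2}^{-1}$. Then $1\le\xi Q_{N+1}\le e^N$. By
Lemma \ref{lem-count} at least $N/20$ runs are active, so the left side of
\eqref{eq-main} is at least $\delta mN/20$. On the other hand,
\[
\log\xi\le N+\frac{t\,S_{N+1}}{m}+N\log\frac1b\le N(7+\log m).
\]
Therefore \eqref{eq-main} holds provided that $\delta m\ge20A(7+\log m)$. Both
conditions on $m$ hold for all $m\ge m_0(q,A)$, and the corresponding intervals $I_m$
cover an interval $(0,b_0)$.
\end{proof}

\subsection{The families $\sS_d(b)$ and $\sT_d(b)$: Positive measure}

\begin{proof}[Proof of Theorem \ref{thm-first}(2)]
Choose $A$ with $(\cos\frac\pi8)^A\le e^{-d}$, and let $b$ and $\omega$ satisfy the
conclusion of Proposition \ref{prop-main}. Put $y=y(\omega)$. Let $\nu$ be the law of
$\sum_n w_nP_ne_{n\bmod q}$, where the $w_n$ are independent and uniform in $\{0,1\}$.
By \eqref{eq-sections} it is carried by $\sT_d(b)_y$, and hence by $\sS_d(b)_y$. For
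$\xi=(\xi_0,\ldots,\xi_{q-1})$ we have
\[
|\widehat\nu(\xi)|=\prod_{n\ge0}\big|\cos(\pi\,\xi_{n\bmod q}\,P_n)\big| .
\]
Let $\xi_r$ be a coordinate of largest absolute value. When $|\xi_r|$ is large,
\eqref{eq-main} gives
\[
|\widehat\nu(\xi)|\le\Big(\cos\frac\pi8\Big)^{A\log|\xi_r|}\le|\xi_r|^{-d}.
\]
Thus $\widehat\nu\in L^1(\RR^{d-1})$. This holds for almost every $y\in[0,1]$, and
Proposition \ref{prop-sections}(2) completes the proof.
\end{proof}

\section{The family $\sA_k(z)$}\label{sec-second}

\subsection{The family $\sA_k(z)$: Structure of the sections}

For $u\in\{0,1\}^\NN$ put
\[
Y(u)=\sum_{i\ge0}u_i\tau^i\in[0,\phi^2].
\]
A sequence $w\in\{0,1\}^\NN$ is the interleaving of the $k$ sequences
\[
w^{(j)}=(w_j,w_{j+k},w_{j+2k},\ldots),\qquad0\le j<k,
\]
which may be prescribed independently. Since $\lambda^k=\tau$, the point
$(x,y)=\sum w_nM^nv$ has $y_j=\lambda^jY(w^{(j)})$. We divide the coordinate $y_j$ by
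$\lambda^j$. This linear change of coordinates does not affect the assertions of
Theorem \ref{thm-second}, and it takes $\sA_k(z)$ to
\begin{equation}\label{eq-K}
K=\Big\{\Big(\sum_{n\ge0}w_nz^n,\;Y(w^{(0)}),\ldots,Y(w^{(k-1)})\Big)
\;:\; w\in\{0,1\}^\NN\Big\}.
\end{equation}

The following property of the golden ratio is known; see Sidorov and Vershik
\cite{SV98}. We include a proof.

\begin{lem}\label{lem-countable}
If $y\in\ZZ[\phi]$, then the set of $u\in\{0,1\}^\NN$ with $Y(u)=y$ is at most
countable.
\end{lem}

\begin{proof}
Let $Y(u)=y$, and put $r_n=\sum_{i\ge0}u_{n+i}\tau^i$. Then $r_0=y$ and
$r_{n+1}=\phi(r_n-u_n)$, so $r_n\in\ZZ[\phi]\cap[0,\phi^2]$. Galois conjugation, which
we denote by a prime, takes $\phi$ to $-\tau$. Hence
\[
r_n'=(-\tau)^ny'-\sum_{i=1}^n(-\tau)^iu_{n-i}.
\]
The first term tends to $0$, and the remaining part lies in $[-\tau,1]$. So for large
$n$ we have $-\tau-0.1\le r_n'\le1.1$.

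Write $r_n=\alpha+\beta\phi$ with $\alpha,\beta\in\ZZ$. From $\beta\sqrt5=r_n-r_n'$ we
get $\beta\in\{0,1\}$, and then the bounds on $r_n'=\alpha-\beta\tau$ give
$\alpha\in\{0,1\}$. Thus $r_n\in\{0,1,\phi,\phi^2\}$ for large $n$. The possible
transitions among these values, labeled by $u_n$, are
\[
0\xrightarrow{0}0,\qquad
1\xrightarrow{1}0,\qquad
1\xrightarrow{0}\phi,\qquad
\phi\xrightarrow{1}1,\qquad
\phi\xrightarrow{0}\phi^2,\qquad
\phi^2\xrightarrow{1}\phi^2 .
\]
So $u$ ends in $0^\infty$, in $1^\infty$ or in $(01)^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}(1)]
By \eqref{eq-K} and Lemma \ref{lem-countable}, the section $K_y$ is at most countable
for every $y$ in the dense set $\ZZ[\phi]^k$. Apply
Proposition \ref{prop-sections}(1).
\end{proof}

A typical number has many expansions. The reason is that $\tau=\tau^2+\tau^3$, so a
block $0100$ in $u$ may be replaced by $0011$ without changing $Y(u)$. The next lemma
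provides enough such blocks.

\begin{lem}\label{lem-blocks}
There is a random sequence $u\in\{0,1\}^\NN$ with the following properties.

(1) The number $Y(u)$ is uniformly distributed in $[0,\phi]$.

(2) Let $\chi_s=1$ if $u_{4s}u_{4s+1}u_{4s+2}u_{4s+3}=0100$, and let $\chi_s=0$
otherwise. For all constants $\sigma_s\in[0,1]$,
\[
\EE\prod_{s\ge0}(1-\chi_s\sigma_s)\le\prod_{s\ge0}(1-\tau^4\sigma_s).
\]
\end{lem}

\begin{proof}
Let $u$ be a concatenation of independent words, each equal to $0$ with probability
$\tau$ and to $10$ with probability $\tau^2$. Prefixing these words changes $Y$ by the
maps $y\mapsto\tau y$ and $y\mapsto1+\tau^2y$. They take $[0,\phi]$ onto $[0,1]$ and
$[1,\phi]$, and their ratios equal their probabilities. This proves (1).

The sequence $u$ is a Markov chain. A one is always followed by a zero. At the start,
and after a zero, the next symbol is $0$ with probability $\tau$ and $1$ with
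probability $\tau^2$. So the conditional probability that $\chi_s=1$, given
$u_0,\ldots,u_{4s-1}$, is at least $\tau\cdot\tau^2\cdot1\cdot\tau=\tau^4$. Successive
conditioning gives (2) for finite products, and we pass to the limit.
\end{proof}

\subsection{The family $\sA_k(z)$: Choice of the rotation}

We need an estimate of Erd\H{o}s--Kahane type for a complex ratio of prescribed
modulus. Such estimates for complex ratios were proved by Shmerkin and Solomyak
\cite{SS16}. The case we need has a short proof.

\begin{lem}\label{lem-EK}
There are a non-real number $\zeta$ with $|\zeta|=\tau^4$ and constants $\gamma>0$ and
$0<\varepsilon<\frac12$ such that, for all $\xi\in\CC$ of sufficiently large modulus,
\[
\#\{s\ge0 \;:\; \|\re(\xi\zeta^s)\|\ge\varepsilon\}\ \ge\ \gamma\log|\xi| .
\]
\end{lem}

\begin{proof}
In this proof all constants are absolute. Put $\rho=\phi^4$ and
$\theta=\rho e^{i\psi}$, where $\pi/3\le\psi\le2\pi/3$. We use
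$c=2\rho\cos\psi\in[-\rho,\rho]$ as the parameter. For $\alpha\in\CC$ with
$1\le|\alpha|<\rho$ put $x_n=\re(\alpha\theta^n)$. Then
\begin{equation}\label{eq-rec}
x_{n+1}=cx_n-\rho^2x_{n-1},\qquad |x_n|\le\rho^{n+1},\qquad
\max(|x_n|,|x_{n+1}|)\ge\tfrac12\rho^n .
\end{equation}

Let $(x_n')$ be the sequence belonging to another pair $(c',\alpha')$. Suppose that
$|x_i-x_i'|\le\Delta$ for $n\le i\le n+3$. For $i=n+1$ and $i=n+2$ the recurrence
gives
\[
|c-c'|\,|x_i|\le(1+\rho+\rho^2)\Delta .
\]
Using \eqref{eq-rec} again, we find a constant $C_1$ such that
\begin{equation}\label{eq-predict}
|c-c'|\le C_1\Delta\rho^{-n}\qquad\text{and}\qquad|x_{n+4}-x_{n+4}'|\le C_1\Delta .
\end{equation}

Put $\varepsilon=1/(2C_1+3)$, and let $l_n$ be an integer nearest to $x_n$. By
\eqref{eq-predict} with $\Delta=1$, the integers $l_n,\ldots,l_{n+3}$ leave at most
$C_1+2$ values for $l_{n+4}$. Among the sequences with $\|x_i\|<\varepsilon$ for
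$n\le i\le n+4$ they leave at most one value. Indeed, we may then take
$\Delta=2\varepsilon$, which gives $|l_{n+4}-l_{n+4}'|\le(2C_1+2)\varepsilon<1$.

Let $\gamma_1>0$ and $N\ge3$. Let $E_N$ be the set of $c$ for which some $\alpha$
gives at most $\gamma_1N$ indices $n\in[0,N]$ with $\|x_n\|\ge\varepsilon$. Once this
set of indices is fixed, it meets at most $5\gamma_1N$ of the windows $[n,n+4]$. The
integers $l_0,\ldots,l_3$ are bounded. So the number of vectors $(l_0,\ldots,l_N)$
that arise in this way is
\[
O\Big((C_1+2)^{5\gamma_1N}\sum_{j\le\gamma_1N}\binom{N+1}{j}\Big).
\]
Fix $\gamma_1$ so small that this is $O(\rho^{N/2})$. By \eqref{eq-predict}, each
vector confines $c$ to an interval of length $O(\rho^{-N})$. Hence $E_N$ has outer
measure $O(\rho^{-N/2})$, and almost every $c$ lies in only finitely many $E_N$.

Fix such a $c$ and put $\zeta=1/\theta$. Given $\xi$ of large modulus, choose $N$ so
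that $\alpha=\xi\zeta^N$ satisfies $1\le|\alpha|<\rho$. Then
$\re(\xi\zeta^s)=x_{N-s}$ for $0\le s\le N$, and $N\ge\log|\xi|/\log\rho-1$. The lemma
follows with $\gamma=\gamma_1/(2\log\rho)$.
\end{proof}

\subsection{The family $\sA_k(z)$: Positive measure}

\begin{proof}[Proof of Theorem \ref{thm-second}(2)]
Take $\zeta$, $\gamma$ and $\varepsilon$ from Lemma \ref{lem-EK}, and put
\[
\gamma_0=\tfrac12\,\gamma\,\tau^4\sin^2(\pi\varepsilon).
\]
These numbers do not depend on $k$. Let $k>4/\gamma_0$, and let $z^{4k}=\zeta$. Then
$|z|=\tau^{1/k}$. Also $z^k$ is not real, so
\[
\mu=z^k-z^{2k}-z^{3k}\ne0 .
\]

Let $w^{(0)},\ldots,w^{(k-1)}$ be independent copies of the random sequence of
Lemma \ref{lem-blocks}. Write $\chi_{j,s}$ for their block indicators, and $w$ for
their interleaving. The point $y=(Y(w^{(0)}),\ldots,Y(w^{(k-1)}))$ is uniformly
distributed in $[0,\phi]^k$.

Given $w$, we form a new random sequence $\widetilde w$. For each pair $(j,s)$ with
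$\chi_{j,s}=1$, independently and with probability $\frac12$, replace the
corresponding block $0100$ of $w^{(j)}$ by $0011$. These replacements do not change
$y$. So the law $\nu_w$ of $\sum\widetilde w_nz^n$, given $w$, is carried by the
section $K_y$ of the set \eqref{eq-K}. The replacement at $(j,s)$ subtracts
$\mu z^j\zeta^s$ from $\sum w_nz^n$. Therefore
\[
|\widehat{\nu_w}(\xi)|^2=\prod_{j=0}^{k-1}\prod_{s\ge0}
\Big(1-\chi_{j,s}\sin^2\big(\pi\re(\xi\mu z^j\zeta^s)\big)\Big).
\]
By independence and Lemma \ref{lem-blocks}(2),
\[
\EE\,|\widehat{\nu_w}(\xi)|^2\le\prod_{j=0}^{k-1}\prod_{s\ge0}
\Big(1-\tau^4\sin^2\big(\pi\re(\xi\mu z^j\zeta^s)\big)\Big).
\]

Apply Lemma \ref{lem-EK} to each of the $k$ numbers $\xi\mu z^j$. When $|\xi|$ is
large, each inner product has at least $\frac12\gamma\log|\xi|$ factors that are at
most $1-\tau^4\sin^2(\pi\varepsilon)$. So each inner product is at most
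$|\xi|^{-\gamma_0}$. By the Cauchy--Schwarz inequality,
\[
\EE\,|\widehat{\nu_w}(\xi)|\le|\xi|^{-k\gamma_0/2}
\]
for large $|\xi|$. Since $k\gamma_0/2>2$, Tonelli's theorem shows that
$\widehat{\nu_w}\in L^1(\CC)$ almost surely. By Proposition \ref{prop-sections}(2),
the section $K_y$ has an interior point for almost every $y\in[0,\phi]^k$, and $K$ has
positive measure.
\end{proof}

\section{The least number of maps}\label{sec-last}

\subsection{Proof of Theorem \ref{thm-min}}

A homothety preserves every affine subspace through its fixed point. So the attractor
of at most $d$ homotheties lies in the affine hull of their fixed points, which has
dimension at most $d-1$. This gives $h(d)\ge d+1$. The attractor of a single map is a
point, so $s(d)\ge2$.

Theorem \ref{thm-first} gives $h(d)\le d+1$ and $s(d)\le3$ for all $d\ge2$.
Theorem \ref{thm-second} gives $s(k+2)\le2$ for all $k\ge k_0$. \qed

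\subsection{Remaining cases}

Our results do not decide between $s(d)=2$ and $s(d)=3$ when $2\le d<k_0+2$. The value
of $k_0$ given by the proof is large, and we have not tried to reduce it. Both
constructions need at least two dimensions, so they say nothing about $s(1)$ or
$h(1)$. Unlike the examples in \cite{JX26}, ours are not explicit, since $b$ and
$\zeta$ are chosen outside null sets.

Some restriction on $b$ in Theorem \ref{thm-first}(2) is necessary. For $\PP_b$-almost
every $\omega$ we have $\kappa_n/n\to b/a$, so $P_n^{1/n}\to ab^{b/a}$. When $d=2$,
the section \eqref{eq-sections} is covered by $2^n$ intervals of length $P_n/b$. Hence
$\sS_2(b)$ has area zero if $2ab^{b/a}<1$, that is, if $b>b_*\approx0.227$. We do not
know whether it has positive area for almost every $b<b_*$.

\end{document}
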